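\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{remk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\rr}{\mathbf{r}}
\DeclareMathOperator{\syn}{Syn}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\supp}{supp}

\title{Hypernetworks: the exact degree that determines\\ cluster synchronisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
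\noindent
Von der Gracht, Nijholt and Rink proved that the robust synchrony patterns of a hypernetwork of order $k$ are determined by its polynomial admissible maps of degree at most $k(k+1)/2$. We find the exact degree that is needed for every order $k$, every number of clusters $C$ and every cell dimension $n$. For $k\ge2$ it is smaller than $k(k+1)/2$ unless $n=1$ and $C>k$. It never exceeds $Ck/2$, and without a restriction on $C$ it grows like $k^{1+1/n}$. We also give bounds that do not involve the order at all. If a cell receives at most $M$ hyperedges of each type, then the optimal degree is asymptotic to an explicit multiple of $(\log M/\log\log M)^{1+1/n}$. For scalar cells we determine it up to an additive error $O((\log\log M)^2)$, and exactly for infinitely many $M$. All lower bounds come from one class of examples. We conclude by describing when degree $k(k+1)/2$ is really required.
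\end{abstract}

\section{Introduction}

\paragraph{Summary of the main results}
A pattern of synchrony is called robust if it is preserved by every dynamical system with a given interaction structure. When the interactions are pairwise, robustness can be tested on linear systems. Von der Gracht, Nijholt and Rink \cite{GNR} discovered that this fails for hypernetworks, in which ordered groups of up to $k$ cells act jointly on a cell. Their main theorem \cite[Theorem 4.1]{GNR} says that polynomial systems of degree at most $k(k+1)/2$ suffice, and they show that no smaller function of $k$ alone will do. Their extremal examples have scalar cells, $k+1$ clusters of source cells, and $(k+1)!/2$ identical hyperedges into a single cell. We show that each of these three features is necessary, and find what happens without them.

List the monomials in $n$ variables by increasing degree, and let $0=d_n(0)\le d_n(1)\le\dots$ be their degrees. Thus $d_1(j)=j$, while $d_2$ runs through $0,1,1,2,2,2,3,\dots$. Put $\delta_n(r)=d_n(1)+\dots+d_n(r)$. For $C\ge2$ and $k\ge0$ define
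\begin{equation}\label{eq:D}
D_n(k,C)=q\,\delta_n(C-1)+\delta_n(r),\quad\text{where } k=q(C-1)+r,\quad 0\le r<C-1,
\end{equation}
and set $D_n(k,1)=0$. This paper
\begin{itemize}
\item proves that the robustness of a pattern with $C$ clusters, in a hypernetwork of order $k$ with $n$-dimensional cells, is determined in degree $D_n(k,C)$, with a corresponding formula for cells of several types (Theorem~\ref{thm:main});
\item shows that this degree is optimal for all $k\ge1$, $C\ge2$ and $n\ge1$ (Corollary~\ref{cor:sharp});
\item bounds the degree in terms of the number of equal-type hyperedges that a cell receives, whatever their order (Theorem~\ref{thm:valency}). These bounds are asymptotically optimal, and exact in infinitely many cases (Corollary~\ref{cor:sharpvalency});
\item shows that degree $k(k+1)/2$ is needed only for superpositions of the examples in \cite{GNR} (Proposition~\ref{prop:rigid}).
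\end{itemize}
For scalar cells, \eqref{eq:D} reads
\[
D_1(k,C)=\tfrac12\bigl(Ck-r(C-1-r)\bigr),
\]
so for a given number of clusters the degree grows only linearly in $k$. For $C>k$ we have $D_n(k,C)=\delta_n(k)$. There are $\binom{n+e}{n}$ monomials of degree at most $e$, so for fixed $n$
\begin{equation}\label{eq:asymp}
d_n(k)\sim(n!\,k)^{1/n}\qquad\text{and}\qquad \delta_n(k)\sim\frac{n}{n+1}(n!)^{1/n}k^{1+1/n}\qquad(k\to\infty).
\end{equation}
For $k=10$, where the bound of \cite{GNR} is $55$, the optimal degrees are as follows.
\[
\begin{array}{c|ccccc}
 & C=2 & C=3 & C=4 & C=6 & C\ge11\\ \hline
n=1 & 10 & 15 & 19 & 30 & 55\\
n=2 & 10 & 10 & 13 & 16 & 24\\
n=3 & 10 & 10 & 10 & 14 & 18
\end{array}
\]
The difference is already visible in a small system.

\begin{ex}\label{ex:first}
Let $A$ and $B$ be two equally long lists of three-letter words in the alphabet $\{0,1,2\}$. Consider the equations
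\begin{align*}
\dot x_c&=G(x_c),\qquad c=0,1,2,\\
\dot y_0&=F\bigl(y_0,(x_{a_1},x_{a_2},x_{a_3})_{a\in A}\bigr),\qquad
\dot y_1=F\bigl(y_1,(x_{a_1},x_{a_2},x_{a_3})_{a\in B}\bigr),
\end{align*}
where $F$ is unchanged when its triples of arguments are permuted among each other. The space $\{y_0=y_1\}$ is robust precisely when $B$ is a rearrangement of $A$. Take
\[
A=(011,121,201,100,210,020),\qquad B=(010,120,200,101,211,021),
\]
let the cells be scalar, and let $F$ be the sum of $X_1^iX_2^jX_3^l$ over its six triples $(X_1,X_2,X_3)$. Then
\[
\dot y_0-\dot y_1=(x_1^l-x_0^l)\det\begin{pmatrix}1&1&1\\ x_0^i&x_1^i&x_2^i\\ x_0^j&x_1^j&x_2^j\end{pmatrix}.
\]
This vanishes if $i+j+l\le3$, but not for $(i,j,l)=(1,2,1)$. The bound of \cite{GNR} leaves room for other lists that hide the lack of robustness until degree $6$. Theorem~\ref{thm:main} shows that there are none: degree $D_1(3,3)=4$ is enough for all $A$ and $B$. If $x_c\in\R^2$, then degree $D_2(3,3)=3$ is enough.
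\end{ex}

\paragraph{Background}
For networks with pairwise interactions, robust synchrony patterns correspond to balanced partitions \cite{SGP,GST}, and they are determined by the linear admissible maps \cite{GST,AD}. Balance conditions are also known in several frameworks for higher-order interactions, including additively coupled hypergraphs \cite{ABD,SD} and simplicial complexes \cite{ND}. We work in the framework of \cite{GNR}, where the sources of a hyperedge are ordered and the coupling need not be additive. There, a synchrony space can be invariant up to a high polynomial degree without being robust. Such spaces cause the ``reluctant'' synchrony breaking bifurcations analysed in \cite{GNR2}, which is one reason to ask how high this degree can be. To our knowledge, $k(k+1)/2$ has so far remained the best general bound.

We take two ideas from \cite{GNR}. The first is to compare cells by counting their incoming hyperedges according to the clusters of the sources, using additive response functions. The second is to distribute hyperedges over two cells by the sign of a permutation; our examples are products of this construction. Our upper bound is obtained differently. In \cite{GNR} the counts are recovered one after another from monomials with exponents $1,\dots,k$. We place the clusters at widely separated scales, so that one well-chosen count can be read off with a polynomial of low degree. The classical algebraic facts behind the other arguments are credited where they occur.

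\paragraph{Structure of the article}
Section~\ref{sec:hyper} recalls the setting and reduces the problem to one about functions on words. Section~\ref{sec:main} contains the main theorem and its proof. In Section~\ref{sec:valency} we derive the bounds that are independent of the order. Section~\ref{sec:examples} provides the examples that establish optimality, and treats the case of degree $k(k+1)/2$.

\section{Hypernetworks and their imbalances}\label{sec:hyper}

The first two definitions, and the notions of robustness and balance, are those of \cite{GNR}.

\begin{definition}
A \emph{hypernetwork} $\NN=(V,H,s,t)$ consists of finite sets $V$ of vertices (or cells) and $H$ of hyperedges. Each $h\in H$ has a target $t(h)\in V$ and an ordered list of sources $s(h)=(s_1(h),\dots,s_m(h))\in V^m$, in which repetitions are allowed. We call $m$ the \emph{order} of $h$. The order of $\NN$ is the largest order of a hyperedge. Vertices and hyperedges carry types, subject to two rules.
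\begin{enumerate}
\item The type of a hyperedge determines its order, the type of its target, and the type of its $i$th source for each $i$.
\item If $v,w\in V$ have equal type, there is a type-preserving bijection $t^{-1}(v)\to t^{-1}(w)$.
\end{enumerate}
\end{definition}

We fix a phase space $\R^{n_\tau}$, with $n_\tau\ge1$, for each vertex type $\tau$. A vertex $v$ of type $\tau$ has a state $x_v\in\R^{n_\tau}$, and we write $\mathbf x_{s(h)}=(x_{s_1(h)},\dots,x_{s_m(h)})$.

\begin{definition}
A map $f=(f_v)_{v\in V}$ from the total phase space to itself is \emph{admissible} if
\[
f_v(x)=F_v\bigl((\mathbf x_{s(h)})_{h\in t^{-1}(v)}\bigr).
\]
Here the \emph{response function} $F_v$ has one block of arguments $\mathbf X_h$ for each $h\in t^{-1}(v)$. It is required that
\begin{equation}\label{eq:invariance}
F_w\bigl((\mathbf X_h)_{h\in t^{-1}(w)}\bigr)=F_v\bigl((\mathbf X_{\pi(h)})_{h\in t^{-1}(v)}\bigr)
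\end{equation}
for all $v,w$ of equal type and all type-preserving bijections $\pi\colon t^{-1}(v)\to t^{-1}(w)$.
\end{definition}

We say that an admissible map is \emph{polynomial of degree at most $d$} if its response functions can be chosen to be so. For smooth response functions this is the same as asking that $f$ itself be polynomial of degree at most $d$, since we can then replace each $F_v$ by its Taylor polynomial of degree $d$ at the origin.

Throughout, $P=\{V_c\}_{c\in\CC}$ is a partition of $V$ that refines the partition into vertex types. Its elements are called \emph{clusters} and their labels $c$ \emph{colours}. We write $\CC_\tau$ for the set of colours of type $\tau$, and $C_\tau=\#\CC_\tau$. The synchrony space
\[
\syn_P=\{x: x_v=x_w\text{ whenever $v$ and $w$ have the same colour}\}
\]
has coordinates $Y=(Y_c)_{c\in\CC}$, where $x_v=Y_c$ for $v\in V_c$. It is \emph{robust} if every admissible map sends it into itself. The \emph{signature} of a hyperedge is the word formed by the colours of its sources. The partition is \emph{balanced} if for all $v,w$ of the same colour there is a bijection $t^{-1}(v)\to t^{-1}(w)$ that preserves types and signatures.

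We measure the failure of balance by functions on words. A \emph{weighting} of length $m$ is a function $\mu\colon\CC_{\tau_1}\times\dots\times\CC_{\tau_m}\to\R$. For a real polynomial $Q$ in the variables $X_i\in\R^{n_{\tau_i}}$, $1\le i\le m$, we put
\[
\langle\mu,Q\rangle(Y)=\sum_a\mu(a)\,Q(Y_{a_1},\dots,Y_{a_m}).
\]

\begin{definition}
Let $v,w$ have the same colour and let $\eta$ be a hyperedge type. Write $N^\eta_v(a)$ for the number of hyperedges of type $\eta$ with target $v$ and signature $a$. The weighting $\mu^\eta_{v,w}=N_v^\eta-N_w^\eta$ is called an \emph{imbalance} of $P$.

The \emph{breaking degree} $b(\mu)$ of a weighting is the least degree of a polynomial $Q$ with $\langle\mu,Q\rangle\not\equiv0$. The \emph{breaking degree} $b(P)$ of the partition is the least $d$ for which some polynomial admissible map of degree at most $d$ does not preserve $\syn_P$. Either number is $\infty$ if no such polynomial or map exists.
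\end{definition}

The values of an imbalance sum to zero, and $P$ is balanced if and only if all its imbalances vanish. The two kinds of breaking degree are related as follows.

\begin{proposition}\label{prop:reduction}
The number $b(P)$ is the minimum of $b(\mu)$ over all imbalances $\mu$ of $P$.
\end{proposition}

\begin{proof}
For a vertex $u$, a hyperedge type $\eta$ and a polynomial $Q$, consider the power sum
\[
S_u^{\eta,Q}=\sum_{h\in t^{-1}(u)\text{ of type }\eta}Q(\mathbf X_h).
\]
If $v$ and $w$ have the same colour, then on $\syn_P$
\begin{equation}\label{eq:powersum}
S_v^{\eta,Q}-S_w^{\eta,Q}=\langle\mu_{v,w}^\eta,Q\rangle .
\end{equation}
The response functions $F_u=(S_u^{\eta,Q},0,\dots,0)$ satisfy \eqref{eq:invariance}. Hence $b(P)\le b(\mu^\eta_{v,w})$.

Conversely, suppose that $d<b(\mu)$ for all imbalances $\mu$, and let the response functions have degree at most $d$. Each component of $F_v$ is a polynomial in the power sums $S_v^{\eta,Q}$ with $\deg Q\le d$. This is a classical fact on multisymmetric polynomials (see, e.g., \cite{Rydh}), and we recall the reason. Averaging over the type-preserving permutations of $t^{-1}(v)$ writes the component as a linear combination of sums
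\[
\sum Q_1(\mathbf X_{h_1})\cdots Q_p(\mathbf X_{h_p}),\qquad \deg Q_1+\dots+\deg Q_p\le d,
\]
each taken over all tuples of distinct hyperedges in $t^{-1}(v)$ of prescribed types. Such a sum differs from a product of $p$ power sums by sums of the same kind with fewer factors. The fact follows by induction on $p$.

If $w$ has the same colour as $v$, then by \eqref{eq:invariance} the function $F_w$ is given by the same polynomials in the $S_w^{\eta,Q}$. Now \eqref{eq:powersum} yields $f_v=f_w$ on $\syn_P$. Thus $b(P)>d$.
\end{proof}

\section{Balanced partitions and the breaking degree}\label{sec:main}

We can now state the main result. Let $k_\tau(h)$ be the number of positions $i$ for which $s_i(h)$ has type $\tau$, and put
\[
D(\NN,P)=\max_{h\in H}\sum_\tau D_{n_\tau}\bigl(k_\tau(h),C_\tau\bigr).
\]

\begin{theorem}\label{thm:main}
For a hypernetwork $\NN$ and a partition $P$ refining its vertex types, the following are equivalent.
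\begin{itemize}
\item[i)] $P$ is balanced.
\item[ii)] $\syn_P$ is robust.
\item[iii)] $\syn_P$ is preserved by all polynomial admissible maps of degree at most $D(\NN,P)$.
\end{itemize}
If $\NN$ has order at most $k$, all cells have dimension at least $n$, and $P$ has at most $C$ clusters of each type, then $D(\NN,P)\le D_n(k,C)$.
\end{theorem}

The equivalence of i) and ii) is due to \cite{GNR}; what is new is the degree in iii). We prepare for the proof with two lemmas. The first describes $D_n(k,C)$ as a maximum.

\begin{lemma}\label{lem:max}
The number $D_n(k,C)$ is the maximum of $\sum_l\delta_n(r_l)$ over all finite lists of integers $0\le r_l\le C-1$ with $\sum_lr_l\le k$. In particular, it is non-decreasing in $k$ and $C$, non-increasing in $n$, and satisfies $D_n(k,C)+D_n(k',C)\le D_n(k+k',C)$.
\end{lemma}

\begin{proof}
The case $C=1$ is trivial. For $C\ge2$, formula \eqref{eq:D} says that $D_n(k,C)$ is the sum of the first $k$ terms of the periodic sequence
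\begin{equation}\label{eq:periodic}
d_n(1),\dots,d_n(C-1),\ d_n(1),\dots,d_n(C-1),\ \dots
\end{equation}
It is attained by the list $(C-1,\dots,C-1,r)$. Now take any list. If two of its entries satisfy $0<r_l\le r_{l'}<C-1$, replace them by $r_l-1$ and $r_{l'}+1$. This changes $\sum\delta_n(r_l)$ by $d_n(r_{l'}+1)-d_n(r_l)\ge0$, and it increases $\sum r_l^2$. After finitely many steps at most one entry differs from $0$ and $C-1$. The sum then equals $D_n(\sum r_l,C)$, which is at most $D_n(k,C)$ by \eqref{eq:periodic}.

The remaining claims follow from this description, from $d_{n+1}(j)\le d_n(j)$, and by concatenating lists.
\end{proof}

The second lemma is the key step. On the real line, the indicator function of one of $C$ distinct points has degree $C-1$. If we may choose the points and allow a small error, then the $j$th point needs only degree $j$, however large $C$ is.

\begin{lemma}\label{lem:indicator}
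Let $n,C\ge1$ and $\varepsilon>0$. There are points $Y_0,\dots,Y_{C-1}\in\R^n$ and polynomials $p_1,\dots,p_{C-1}$ on $\R^n$ such that
\[
\deg p_j\le d_n(j),\qquad p_j(Y_j)=1,\qquad |p_j(Y_l)|\le\varepsilon\quad\text{for } 0\le l\le C-1,\ l\ne j.
\]
\end{lemma}

\begin{proof}
Let $\chi_0=1,\chi_1,\chi_2,\dots$ be the monomials in $n$ variables, with $\deg\chi_j=d_n(j)$. Choose $y\in\R^n$ such that the numbers $u_i=\chi_i(y)$, $1\le i\le C-1$, are distinct and nonzero. Such $y$ exist arbitrarily close to the origin. Put $Y_0=0$ and $Y_l=(y_1^l,\dots,y_n^l)$ for all $l\ge1$. Then $\chi_i(Y_0)=0$ and $\chi_i(Y_l)=u_i^l$ for $i,l\ge1$. Define
\[
p_j=\sum_{i=1}^j\frac{\chi_i}{u_i\prod_{i'\ne i}(u_i-u_{i'})},
\]
where $i'$ ranges over $\{1,\dots,j\}$. Clearly $\deg p_j\le d_n(j)$ and $p_j(Y_0)=0$. Summing geometric series and using partial fractions, we find
\[
\sum_{l\ge1}p_j(Y_l)T^l=\sum_{i=1}^j\frac{T}{(1-u_iT)\prod_{i'\ne i}(u_i-u_{i'})}=\frac{T^j}{(1-u_1T)\cdots(1-u_jT)}.
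\]
Hence $p_j(Y_l)=0$ for $l<j$ and $p_j(Y_j)=1$. For $l>j$, the value $p_j(Y_l)$ is the sum of all monomials of degree $l-j$ in $u_1,\dots,u_j$, which tends to $0$ as $y\to0$.
\end{proof}

We are free to decide which colour is placed at which point. Giving the lowest degrees to the most frequent colours of a suitable word leads to the following bound.

\begin{proposition}\label{prop:bound}
Let $\mu$ be a nonzero weighting with $k_\tau$ positions of type $\tau$. Then
\[
b(\mu)\le\sum_\tau D_{n_\tau}(k_\tau,C_\tau).
\]
\end{proposition}

\begin{proof}
Fix one \emph{base colour} of each type. Among the words in $\supp\mu$, choose a word $a$ with as many non-base entries as possible, and let $I$ be the set of positions of these entries. A word in $\supp\mu$ that agrees with $a$ on $I$ has only base colours outside $I$, by maximality, so it equals $a$.

Number the colours of type $\tau$ by $0,\dots,C_\tau-1$, with $0$ the base colour, in such a way that
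\[
\nu_{\tau,1}\ge\nu_{\tau,2}\ge\dots\ge\nu_{\tau,C_\tau-1},
\]
where $\nu_{\tau,j}$ counts the occurrences in $a$ of the $j$th colour of type $\tau$. Fix $\varepsilon>0$ with $\varepsilon\sum_{a'}|\mu(a')|<|\mu(a)|$, so that in particular $\varepsilon<1$. Lemma~\ref{lem:indicator}, applied to each type, gives a point $Y=(Y_c)_{c\in\CC}$ and a polynomial $p_c$ for each non-base colour $c$. Set
\[
Q(X_1,\dots,X_m)=\prod_{i\in I}p_{a_i}(X_i).
\]
The word $a$ contributes $\mu(a)$ to $\langle\mu,Q\rangle(Y)$. Any other word $a'\in\supp\mu$ differs from $a$ somewhere on $I$, so its contribution is at most $\varepsilon|\mu(a')|$ in absolute value. Therefore $\langle\mu,Q\rangle(Y)\ne0$, and
\begin{equation}\label{eq:wordbound}
b(\mu)\le\deg Q\le\sum_\tau\sum_{j=1}^{C_\tau-1}\nu_{\tau,j}\,d_{n_\tau}(j).
\end{equation}
Fix $\tau$, and for $l\ge1$ let $r_l$ be the number of $j\ge1$ with $\nu_{\tau,j}\ge l$. By our numbering, these $j$ are exactly $1,\dots,r_l$. So the inner sum in \eqref{eq:wordbound} equals $\sum_l\delta_{n_\tau}(r_l)$. As $r_l\le C_\tau-1$ and $\sum_lr_l=\sum_{j\ge1}\nu_{\tau,j}\le k_\tau$, Lemma~\ref{lem:max} bounds it by $D_{n_\tau}(k_\tau,C_\tau)$.
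\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume i), and let $v,w$ have the same colour. A bijection $\pi\colon t^{-1}(v)\to t^{-1}(w)$ that preserves types and signatures satisfies $\mathbf x_{s(\pi(h))}=\mathbf x_{s(h)}$ on $\syn_P$. By \eqref{eq:invariance} we get $f_v=f_w$ on $\syn_P$, which gives ii). It is clear that ii) implies iii).

If i) fails, then $P$ has a nonzero imbalance $\mu$. Propositions~\ref{prop:reduction} and~\ref{prop:bound} give $b(P)\le b(\mu)\le D(\NN,P)$, so iii) fails. The last assertion of the theorem follows from Lemma~\ref{lem:max}.
\end{proof}

\begin{remk}\label{rem:compare}
Let $k,C\ge2$. The $i$th term of \eqref{eq:periodic} lies between $1$ and $i$, so
\[
k\le D_n(k,C)\le k(k+1)/2 .
\]
Equality holds on the left if and only if $n\ge\min(k,C-1)$. It holds on the right if and only if $n=1$ and $C>k$. Thus Theorem~\ref{thm:main} contains \cite[Theorem 4.1]{GNR}, and lowers its degree in all other cases.
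\end{remk}

\section{Hypernetworks of bounded valency}\label{sec:valency}

The \emph{valency} of a hypernetwork is the largest number of hyperedges that have the same type and the same target. In this section we show that the valency bounds the breaking degree by itself, for hyperedges of any order.

\begin{theorem}\label{thm:valency}
Let $P$ be an unbalanced partition of a hypernetwork of valency at most $M$. Define $K\ge2$ by $K!\le2M<(K+1)!$, and put $\rho=2M/K!$. Then the following hold.
\begin{itemize}
\item[i)] $b(P)\le\binom K2+\lfloor\rho\rfloor-1$.
\item[ii)] $b(P)\le\binom K2+\binom{\ell+1}2$, where $\ell=\lfloor\log\rho/\log(4/3)\rfloor$.
\item[iii)] If all cells have dimension at least $n$, then $b(P)\le(1+o(1))\,\delta_n(K)$. Here $o(1)$ depends only on $n$ and $M$, and tends to $0$ as $M\to\infty$ with $n$ fixed.
\item[iv)] If $P$ has $C$ clusters in total, then $b(P)\le\binom C2\log(2M)/\log(C!)$.
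\end{itemize}
\end{theorem}

Since $\rho<K+1$, part i) implies that $b(P)<\binom{K+1}2$. Hence an unbalanced partition with $b(P)\ge k(k+1)/2$ can only occur if the valency is at least $(k+1)!/2$, even when hyperedges of order greater than $k$ are allowed.

For the proof we extend a nonzero imbalance $\mu$ by zero to $\CC^m$ and forget the types. Its support has at most $2M$ elements. We write $b_n(\mu)$ for the breaking degree of a weighting on $\CC^m$ when every colour has phase space $\R^n$. A polynomial may ignore coordinates, so Proposition~\ref{prop:reduction} gives
\begin{equation}\label{eq:forget}
b(P)\le b_n(\mu)\le b_1(\mu)
\end{equation}
whenever all cells have dimension at least $n$.

The \emph{moments} of a weighting $\mu$ on $\CC^m$ are the polynomials
\[
\phi_\beta(Z)=\sum_a\mu(a)Z_{a_1}^{\beta_1}\cdots Z_{a_m}^{\beta_m},\qquad\beta\in\Z_{\ge0}^m,
\]
in scalar variables $Z=(Z_c)_{c\in\CC}$. If $\mu\ne0$, they are not all zero. We call the lexicographically smallest $\alpha$ with $\phi_\alpha\not\equiv0$ the \emph{first exponent} of $\mu$, and write $|\alpha|=\sum_i\alpha_i$. In particular, $\phi_\beta\equiv0$ if $\beta\ne\alpha$ and $\beta\le\alpha$ componentwise. It follows that
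\begin{equation}\label{eq:monic}
\phi_\alpha(Z)=\sum_a\mu(a)\,g_1(Z_{a_1})\cdots g_m(Z_{a_m})
\end{equation}
for all monic polynomials $g_i$ of degree $\alpha_i$, even if their coefficients depend on $Z$.

The next lemma collects what we need about first exponents. Its first part is a form of the footprint bound of coding theory \cite{GH}. The second uses an easy consequence of the Kleitman--Lov\'asz description of the polynomials that vanish at all points with few distinct coordinates \cite{Lovasz}. We prove both directly.

\begin{lemma}\label{lem:exponent}
The first exponent $\alpha$ of a nonzero weighting $\mu$ on $\CC^m$ satisfies
\begin{align}
\prod_{i=1}^m(1+\alpha_i)&\le\#\supp\mu,\label{eq:footprint}\\
\binom{\alpha_i+1}2&\le\alpha_1+\dots+\alpha_i\qquad(1\le i\le m),\label{eq:growth}\\
b_n(\mu)&\le d_n(\alpha_1)+\dots+d_n(\alpha_m)\qquad(n\ge1).\label{eq:transfer}
\end{align}
\end{lemma}

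\begin{proof}
For \eqref{eq:footprint}, fix $Z$ with $\phi_\alpha(Z)\ne0$. Consider the square matrix with entries $\phi_{\beta+\alpha-\gamma}(Z)$, indexed by all $\beta,\gamma\le\alpha$. If $\beta$ precedes $\gamma$ lexicographically, then $\beta+\alpha-\gamma$ precedes $\alpha$. The matrix is therefore triangular with nonzero diagonal, and has rank $\prod(1+\alpha_i)$. It is also a sum of matrices of rank at most one, one for each word in $\supp\mu$.

We prove \eqref{eq:growth} first for $i=m$. If $Z$ has at most $\alpha_m$ distinct coordinates, we can choose $g_m$ in \eqref{eq:monic} to vanish on all of them, so $\phi_\alpha(Z)=0$. Now identify variables in $\phi_\alpha$, two at a time, for as long as this can be done without making the polynomial zero. We are left with a nonzero polynomial of degree $|\alpha|$ in $J\ge\alpha_m+1$ variables that vanishes whenever two of them agree. It is divisible by all their differences, so $|\alpha|\ge\binom J2\ge\binom{\alpha_m+1}2$.

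For $i<m$ and $e\in\CC^{m-i}$, let $\phi^e$ denote the moments of the weighting $\mu(\,\cdot\,,e)$ on $\CC^i$. Then
\[
\phi_\beta=\sum_e\phi^e_{(\beta_1,\dots,\beta_i)}\,Z_{e_1}^{\beta_{i+1}}\cdots Z_{e_{m-i}}^{\beta_m}.
\]
If $(\beta_1,\dots,\beta_i)$ precedes $(\alpha_1,\dots,\alpha_i)$, the left side vanishes for all $\beta_{i+1},\dots,\beta_m$. By interpolation, every $\phi^e_{(\beta_1,\dots,\beta_i)}$ then vanishes at each $Z$ with distinct coordinates, and hence identically. On the other hand, $\phi^e_{(\alpha_1,\dots,\alpha_i)}\not\equiv0$ for some $e$. So $(\alpha_1,\dots,\alpha_i)$ is the first exponent of this $\mu(\,\cdot\,,e)$, and the previous case applies.

For \eqref{eq:transfer}, let $\Gamma(\theta)=(\exp(\xi_1\theta),\dots,\exp(\xi_n\theta))$ with $\xi_1,\dots,\xi_n\in\R$ rationally independent. The monomials $\chi_j$ then satisfy $\chi_j(\Gamma(\theta))=\exp(\omega_j\theta)$ with distinct $\omega_j$. The Vandermonde matrix of $\omega_0,\dots,\omega_j$ is invertible, so some linear combination $q_j$ of $\chi_0,\dots,\chi_j$ has $q_j(\Gamma(\theta))=\theta^j+O(\theta^{j+1})$. Take $Q=\prod_iq_{\alpha_i}(X_i)$ and $Y_c=\Gamma(\theta Z_c)$, where $\phi_\alpha(Z)\ne0$. Then $\deg Q\le\sum d_n(\alpha_i)$, and
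\[
\langle\mu,Q\rangle(Y)=\theta^{|\alpha|}\phi_\alpha(Z)+O(\theta^{|\alpha|+1})
\]
is nonzero for small $\theta\ne0$.
\end{proof}

We will also use \eqref{eq:growth} in the equivalent form $\binom{\alpha_i}2\le\alpha_1+\dots+\alpha_{i-1}$. In the proofs below, $\mu$ starts out as a nonzero imbalance of $P$, and $\alpha$ is its first exponent. By \eqref{eq:forget} and \eqref{eq:transfer} we have $b(P)\le b_1(\mu)\le|\alpha|$.

\begin{proof}[Proof of Theorem~\ref{thm:valency}, i)]
Define a function $\Phi$ on $\Z_{\ge0}$ by
\[
\Phi\left(\binom L2+u\right)=(u+1)\,L!\qquad(L\ge1,\ 0\le u\le L).
\]
The values for $(L,L)$ and $(L+1,0)$ agree, so $\Phi$ is well defined. It is increasing, and $\Phi(0)=1$. We claim that
\begin{equation}\label{eq:step}
\Phi(d)\le(J+1)\,\Phi(d-J)\qquad\text{whenever }J\ge0\text{ and }\binom{J+1}2\le d.
\end{equation}
Write $d=\binom L2+u$ with $0\le u<L$, so that $J\le L-1$. If $J\le u$, the claim reads $u+1\le(J+1)(u-J+1)$, which is true. If $J>u$, then $d-J=\binom{L-1}2+(L-1+u-J)$, and the claim follows from
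\[
(J+1)(L+u-J)-(u+1)L=(J-u)(L-1-J)\ge0.
\]
By \eqref{eq:growth} we may apply \eqref{eq:step} with $d=\alpha_1+\dots+\alpha_i$ and $J=\alpha_i$ for each $i$. Together with \eqref{eq:footprint} this gives
\[
\Phi(|\alpha|)\le\prod_i(1+\alpha_i)\le2M<(\lfloor\rho\rfloor+1)K!=\Phi\left(\binom K2+\lfloor\rho\rfloor\right).
\]
Hence $|\alpha|\le\binom K2+\lfloor\rho\rfloor-1$.
\end{proof}

Part ii) uses two operations on a weighting. \emph{Summing out} a position replaces $\mu$ by its sum over the letter in that position. \emph{Merging} two colours $c,c'$ identifies them and adds the weights of words that become equal. The first operation amounts to using only polynomials $Q$ that ignore one argument, and the second to restricting $\langle\mu,Q\rangle$ to $Y_c=Y_{c'}$. So neither decreases $b_1$. Neither increases the size of the support or changes the total weight.

\begin{proof}[Proof of Theorem~\ref{thm:valency}, ii)]
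Apply the two operations for as long as a nonzero result is possible. We again call the outcome $\mu$, its length $m$ and its first exponent $\alpha$. It still satisfies $b(P)\le b_1(\mu)$ and $\#\supp\mu\le2M$, and $m\ge1$ because the total weight is zero. Summing out any position now gives zero, so $\alpha_i\ge1$ for all $i$. Merging any two of the remaining $C'$ colours gives zero, so $\phi_\alpha$ is divisible by all $Z_c-Z_{c'}$. By the proof of i) we have $\binom{C'}2\le|\alpha|<\binom{K+1}2$, and therefore $C'\le K$.

If $|\alpha|<\binom K2$ we are done, so assume that $|\alpha|\ge\binom K2$. We show that $m\le K-1+\ell$. Put $\psi(0)=0$ and $\psi(j)=\log\frac{3(j+1)}4$ for $j\ge1$. The increments of $\psi$ are $\log\frac32,\log\frac32,\log\frac43,\log\frac54,\dots$, so $\psi(j)/j$ is positive and non-increasing. Cut $\{1,\dots,|\alpha|\}$ into consecutive intervals of lengths $\alpha_1,\dots,\alpha_m$, and give each integer in the $i$th interval the mass $\psi(\alpha_i)/\alpha_i$. If an integer $x\le\binom{j+1}2$ lies in the $i$th interval, then $\binom{\alpha_i}2<x$ by \eqref{eq:growth}, so $\alpha_i\le j$. For $j\le K-1$, the $j$ integers with $\binom j2<x\le\binom{j+1}2$ thus have total mass at least $\psi(j)$. It follows that $\sum_i\psi(\alpha_i)\ge\sum_{j=1}^{K-1}\psi(j)$, and so
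\[
2M\ge\prod_i(1+\alpha_i)\ge(4/3)^{m-K+1}K!\,.
\]
This proves that $m\le K-1+\ell$. Proposition~\ref{prop:bound} and Lemma~\ref{lem:max} now give
\[
b_1(\mu)\le D_1(K-1+\ell,K)=\binom K2+D_1(\ell,K)\le\binom K2+\binom{\ell+1}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valency}, iii)]
By \eqref{eq:forget} and \eqref{eq:transfer} it suffices to estimate $\sum d_n(\alpha_i)$. Let $K$ be large and put $R=K/(\log K)^{2n}$. Call an entry of $\alpha$ \emph{small} if $1\le\alpha_i\le R$, and \emph{large} if $\alpha_i>R$. From \eqref{eq:footprint} we have $\sum\log(1+\alpha_i)\le K\log(K+1)$. So there are $O(K\log K)$ small entries, and the number $p$ of large entries is at most $K\log(K+1)/\log R=(1+o(1))K$.

By \eqref{eq:asymp}, the small entries contribute $O(R^{1/n}K\log K)=o(\delta_n(K))$ to $\sum d_n(\alpha_i)$. Their sum is $O(RK\log K)=o(K^2)$, hence at most $\binom{B+1}2$ for some integer $B=o(K)$. We claim that the $j$th large entry is at most $B+j$. Indeed, by induction the entries before it sum to at most
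\[
\binom{B+1}2+(B+1)+\dots+(B+j-1)=\binom{B+j}2,
\]
and \eqref{eq:growth} applies. The large entries therefore contribute at most $\delta_n(B+p)$, which is at most $(1+o(1))\delta_n(K)$ by \eqref{eq:asymp}.
\end{proof}

The last part rests on a classical inequality for translation invariant polynomials. We iterate it in a way that is modelled on the argument of Keel and McKernan for symmetric divisors on $\overline M_{0,n}$ \cite{KM}.

\begin{proof}[Proof of Theorem~\ref{thm:valency}, iv)]
Note that $C\ge2$, as $P$ is unbalanced. Taking $g_i(z)=(z+\theta)^{\alpha_i}$ in \eqref{eq:monic} shows that $\phi_\alpha$ is invariant under adding the same constant to all its variables.

Let $\phi\ne0$ be any polynomial in $J\ge2$ variables that has this invariance and is homogeneous of degree $e$. Let $p$ be its largest degree in a single variable. Then $p\ge2e/J$. To see this, let $E_+=\sum_c\partial_c$ and $E_-=\sum_c(pZ_c-Z_c^2\partial_c)$ act on the polynomials of degree at most $p$ in each variable. They generate a finite-dimensional representation of $\mathfrak{sl}_2$, with $[E_+,E_-]=Jp-2\sum_cZ_c\partial_c$. Since $E_+\phi=0$, the weight $Jp-2e$ of $\phi$ is non-negative.

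Choose a variable in which $\phi$ has degree $p$. The coefficient of its $p$th power is a translation invariant homogeneous polynomial in the other variables, of degree $e-p\le e\binom{J-1}2/\binom J2$. Starting from $\phi_\alpha$, we repeat this step $r$ times, where $1\le r\le C-1$. This yields $r$ variables, say $Z_1,\dots,Z_r$, in which $\phi_\alpha$ has joint degree at least $|\alpha|\bigl(1-\binom{C-r}2/\binom C2\bigr)$.

For an upper bound on this joint degree, use \eqref{eq:monic} with $g_i(z)=z^{\alpha_i}$ if $\alpha_i\le r$, and $g_i(z)=z^{\alpha_i-r}(z-Z_1)\cdots(z-Z_r)$ otherwise. Each $g_i(Z_c)$ is zero or has joint degree at most $\min(\alpha_i,r)$ in $Z_1,\dots,Z_r$. Therefore
\begin{equation}\label{eq:major}
\sum_i\min(\alpha_i,r)\ge\frac{|\alpha|}{\binom C2}\sum_{j=1}^{C-1}\min(j,r),
\end{equation}
where we used $\sum_{j=1}^{C-1}\min(j,r)=\binom C2-\binom{C-r}2$. The right side is constant for $r\ge C-1$, so \eqref{eq:major} holds for all $r\ge1$. For integers $x\ge0$, telescoping gives
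\[
\log(1+x)=\sum_{r\ge1}\lambda_r\min(x,r),\qquad\lambda_r=\log\frac{r+1}r-\log\frac{r+2}{r+1}>0.
\]
We multiply \eqref{eq:major} by $\lambda_r$, sum over $r$ and apply \eqref{eq:footprint}. The result is
\[
\log(2M)\ge\sum_i\log(1+\alpha_i)\ge\frac{|\alpha|}{\binom C2}\log(C!).\qedhere
\]
\end{proof}

\section{An extremal class of examples}\label{sec:examples}

We now construct hypernetworks that realise every sum in Lemma~\ref{lem:max} as a breaking degree. The sources of a hyperedge are divided into blocks, and each block is wired as in the augmented hypernetworks of \cite[Section 5]{GNR}. All blocks draw on the same cells, which keeps the number of clusters small. We let $S_{r+1}$ act on $\{0,\dots,r\}$.

\begin{definition}\label{def:example}
Let $C\ge2$ and $\rr=(r_1,\dots,r_p)$, with $p\ge1$ and $1\le r_l\le C-1$. For $\sigma=(\sigma_1,\dots,\sigma_p)\in S_{r_1+1}\times\dots\times S_{r_p+1}$, put $\sgn\sigma=\prod_l\sgn\sigma_l\in\{\pm1\}$ and
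\[
a(\sigma)=\bigl(\sigma_1(1),\dots,\sigma_1(r_1),\ \dots,\ \sigma_p(1),\dots,\sigma_p(r_p)\bigr).
\]
The hypernetwork $\NN_{\rr}$ has vertices $v_0,\dots,v_{C-1},w$ of a single type. Each has a self-loop, and these loops form one hyperedge type. The remaining hyperedges form a second type. For each $\sigma$ of sign $+1$, every $v_c$ receives a hyperedge whose $i$th source is $v_{a(\sigma)_i}$. For each $\sigma$ of sign $-1$, the vertex $w$ receives such a hyperedge. The partition $P_{\rr}$ has the $C$ clusters $\{v_0,w\},\{v_1\},\dots,\{v_{C-1}\}$.
\end{definition}

The order of $\NN_{\rr}$ is $\sum_lr_l$ and its valency is $\frac12\prod_l(r_l+1)!$. The lists $A$ and $B$ in Example~\ref{ex:first} consist of the words $a(\sigma)$ of sign $+1$ and $-1$ for $\rr=(2,1)$.

\begin{theorem}\label{thm:examples}
Give all cells of $\NN_{\rr}$ the phase space $\R^n$. Then $P_{\rr}$ is unbalanced and
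\[
b(P_{\rr})=\delta_n(r_1)+\dots+\delta_n(r_p).
\]
\end{theorem}

\begin{proof}
The words $a(\sigma)$ are distinct. Up to sign, the only nonzero imbalance is therefore the weighting $\mu$ that takes the value $\sgn\sigma$ at $a(\sigma)$ and vanishes elsewhere. By Proposition~\ref{prop:reduction} we must compute $b(\mu)$, and by linearity it is enough to test monomials $Q$.

Write $Q=\prod_{l=1}^p\prod_{i=1}^{r_l}Q_{l,i}(X_{l,i})$, where $X_{l,i}\in\R^n$ is the $i$th argument of the $l$th block and $Q_{l,i}$ is a monomial. Put $Q_{l,0}=1$. The Leibniz formula gives
\begin{equation}\label{eq:det}
\langle\mu,Q\rangle(Y)=\prod_{l=1}^p\det\bigl(Q_{l,i}(Y_c)\bigr)_{0\le i,c\le r_l}.
\end{equation}
The $l$th determinant vanishes if two of $Q_{l,0},\dots,Q_{l,r_l}$ coincide. Otherwise its terms are distinct monomials in $Y$, so it is nonzero. The least total degree of $r_l$ distinct non-constant monomials is $\delta_n(r_l)$, which proves the formula.
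\end{proof}

\begin{corollary}\label{cor:sharp}
For all $k\ge1$, $C\ge2$ and $n\ge1$ there is a hypernetwork of order $k$ with $C+1$ cells of dimension $n$, and a partition $P$ into $C$ clusters, such that $\syn_P$ is not robust but is preserved by all polynomial admissible maps of degree less than $D_n(k,C)$.
\end{corollary}

\begin{proof}
With $q$ and $r$ as in \eqref{eq:D}, let $\rr$ consist of $q$ entries $C-1$, followed by $r$ if $r>0$. Then apply Theorem~\ref{thm:examples}.
\end{proof}

An unbalanced partition of $N$ cells has at most $N-1$ clusters. So the optimal degree for all synchrony patterns of hypernetworks of order $k$ with $N\ge3$ cells of dimension $n$ is $D_n(k,N-1)$. With no restriction on the number of cells it is $\delta_n(k)$.

\begin{remk}\mbox{}
\begin{enumerate}
\item The formula for several types is optimal too. Prescribe $k_\tau$, $C_\tau$ and $n_\tau$ with $\sum_\tau D_{n_\tau}(k_\tau,C_\tau)>0$. Take $C_\tau$ cells of each type, and one more cell $w$ that shares a cluster with one of them. Divide the positions of each type with $C_\tau\ge2$ into blocks as in Corollary~\ref{cor:sharp}, and fill all other positions with a fixed cell of the right type. Let the cells of the type of $w$ receive hyperedges as in Definition~\ref{def:example}. Then \eqref{eq:det} holds up to a monomial factor from the fixed positions, and the breaking degree is $\sum_\tau D_{n_\tau}(k_\tau,C_\tau)$.
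\item Repeated sources are not essential. Replace every cell of $\NN_{\rr}$ by $k=\sum r_l$ copies of the same colour, each with its own self-loop and its own copies of the other incoming hyperedges. Let the $i$th source of each of the latter be an $i$th copy. The sources of every hyperedge are then distinct, and the nonzero imbalances are unchanged.
\end{enumerate}
\end{remk}

The same examples apply to Theorem~\ref{thm:valency}. Let $B_n(M)$ be the largest breaking degree of an unbalanced partition, over all hypernetworks of valency at most $M$ with cells of dimension $n$.

\begin{corollary}\label{cor:sharpvalency}
Let $K$ and $\rho$ be as in Theorem~\ref{thm:valency}. If $\rho<3$, then $B_1(M)=\binom K2+\lfloor\rho\rfloor-1$. As $M\to\infty$ with $n$ fixed,
\[
B_1(M)=\binom K2+O\bigl((\log\log M)^2\bigr),\qquad
B_n(M)\sim\frac n{n+1}(n!)^{1/n}\left(\frac{\log M}{\log\log M}\right)^{1+1/n}.
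\]
The bound in Theorem~\ref{thm:valency}, iv) is attained whenever $2M$ is a power of $C!$.
\end{corollary}

\begin{proof}
The list $\rr=(K-1)$ has valency $K!/2\le M$, so $B_n(M)\ge\delta_n(K-1)$ and in particular $B_1(M)\ge\binom K2$. If $\rho\ge2$, the list $(K-1,1)$ has valency $K!\le M$ and gives $B_1(M)\ge\binom K2+1$. The first three claims now follow from parts i), ii) and iii) of Theorem~\ref{thm:valency}, together with $\rho<K+1$, \eqref{eq:asymp} and $K\sim\log M/\log\log M$. For the last claim take $n=1$ and $\rr=(C-1,\dots,C-1)$.
\end{proof}

We have not determined $B_1(M)$ exactly for every $M$. In particular, we do not know whether it is always attained by one of the $\NN_{\rr}$.

Finally, we return to the degree $k(k+1)/2$. For distinct colours $c_0,\dots,c_k$, let $[c_0,\dots,c_k]$ be the weighting on $\CC^k$ with value $\sgn\sigma$ at $(c_{\sigma(1)},\dots,c_{\sigma(k)})$ for $\sigma\in S_{k+1}$, and value zero elsewhere. This is the imbalance of the augmented hypernetworks of \cite{GNR}.

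\begin{proposition}\label{prop:rigid}
A nonzero weighting $\mu$ on $\CC^k$ has $b_1(\mu)=k(k+1)/2$ if and only if it is a linear combination of weightings $[c_0,\dots,c_k]$.
\end{proposition}

\begin{proof}
The weightings with $b_1\ge k(k+1)/2$ form a vector space $W$. It contains each $[c_0,\dots,c_k]$ by \eqref{eq:det}, and its nonzero elements have $b_1=k(k+1)/2$ by Proposition~\ref{prop:bound}. It remains to show that the $[c_0,\dots,c_k]$ span $W$. So let $\mu\in W$.

First, summing out any position of $\mu$ gives zero. Otherwise Proposition~\ref{prop:bound}, applied in length $k-1$, would give $b_1(\mu)\le k(k-1)/2$.

Next, $\mu$ vanishes on words with a repeated letter. To see this, add an unused colour, which does not change $b_1(\mu)$, and make it the base colour in the proof of Proposition~\ref{prop:bound}. Then \eqref{eq:wordbound} holds for every word $a\in\supp\mu$. Its right side is a sum of $k$ positive integers, of which the $i$th smallest is at most $i$ and the largest is the number of distinct letters in $a$. It is less than $k(k+1)/2$ if a letter repeats.

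Now let $a$ have distinct letters, and let $a'$ arise from it by exchanging $a_i$ and $a_j$. Merging these two colours does not decrease $b_1$, so the merged weighting also vanishes on words with a repeated letter. Its value at the image of $a$ is $\mu(a)+\mu(a')$. Hence $\mu$ is alternating.

Fix a colour $c_0$ and consider
\[
\mu-\sum\mu(c_1,\dots,c_k)\,[c_0,c_1,\dots,c_k]\ \in W,
\]
where the sum runs over the $k$-element subsets of $\CC\setminus\{c_0\}$, each listed in one fixed order. This weighting vanishes on all words that avoid $c_0$, and summing out any of its positions gives zero. By induction on the number of occurrences of $c_0$ in a word, it vanishes everywhere.
\end{proof}

By \eqref{eq:forget} and Proposition~\ref{prop:bound}, if a partition of a hypernetwork of order $k$ has breaking degree $k(k+1)/2$, then each of its nonzero imbalances has length $k$ and is of the form described in Proposition~\ref{prop:rigid}.

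\end{document}
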